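\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\U{\mathbb U}
\def\cR{\mathcal R}
\def\cV{\mathcal V}
\def\cW{\mathcal W}
\def\cZ{\mathcal Z}
\def\ben{\begin{enumerate}[\rm (1)]}
\def\een{\end{enumerate}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\subset}{\subseteq}
\numberwithin{equation}{section}

\begin{document}

\title{Fibers and Sections of Free Rational Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{free rational map} is a tuple $r=(r_1,\dots,r_h)$ of rational functions in $g$ non-commuting variables, evaluated on square matrices of all sizes. We prove that every such map has a rational section up to dilation. That is, there are finitely many equations valid on the range of $r$ such that a generic solution $Y$ is the restriction of $r(X)$ to an invariant subspace, where $X$ is a block matrix of rational functions of $Y$. Nothing is assumed about $g$, $h$ or injectivity.

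It follows that a free map which is constant on the fibers of $r$ generically factors through $r$, by an explicit formula that preserves both analyticity and rationality. In particular, a rational function belongs to the skew field generated by $r$ if and only if, generically, its derivative kills the kernel of the derivative of $r$. We also prove that if a system of free polynomial equations with algebraic coefficients has exactly one solution for each tuple of Hilbert space operators, then that solution is given by a free polynomial.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Rational formulas in matrix unknowns which do not depend on the size of the matrices are the changes of variable of linear systems theory, and they are the basic examples of free maps \cite{KVV}. Free maps are rigid. Helton, Klep and McCullough \cite{HKM} proved that a proper free map between non-commutative domains is one-to-one and has a free inverse. Pascoe \cite{Pa} showed that a nonsingular derivative is enough for this. Augat \cite{Au}, building on \cite{DL,Sc}, proved that an injective free polynomial map from $g$ to $g$ variables has a polynomial inverse. Among maps that are not injective, quotients by finite groups have been studied in detail \cite{AY,KPPV,DV}. As for ranges, the free version of Tarski's projection theorem is known to fail \cite{DNT}.

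This article describes the fibers and the range of an \emph{arbitrary} free rational map $r$ at its generic point. Both descriptions come from one theorem: $r$ has a rational right inverse once the size of the matrices is allowed to grow by a constant factor. The prototype is the identity
\begin{equation}\label{eq:companion}
 \begin{pmatrix}0&Y\\ I&0\end{pmatrix}^2=\begin{pmatrix}Y&0\\0&Y\end{pmatrix},
\end{equation}
which extracts a square root of $Y$ by a formula. We deduce that a rational function $s$ can be written rationally in terms of $r$ exactly when, generically, $r'(X)[H]=0$ implies $s'(X)[H]=0$. In commuting variables this condition yields only algebraic dependence, as $r=x^2$, $s=x$ shows. We also deduce that the variables $X$ can be eliminated from $Y=r(X)$ by finitely many equations, up to dilation.

The proof is modeled on M.~Hall's theorem \cite{Ha,St} that a finite piece of a coset graph of a free group can be completed to a finite covering. Lewin \cite{Le} developed related methods for modules over free algebras. Here the coset space is replaced by the free skew field, viewed as a right vector space over the subfield $K$ generated by $r$. When this space is finite dimensional no completion is needed, and the resulting matrices over $K$ are those used by Derksen and Vol\v{c}i\v{c} \cite{DV}. In general it is infinite dimensional, and the difficulty is to complete a finite piece while keeping prescribed denominators invertible.

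One would also like to replace the graph of $r$ by an arbitrary free variety. In that generality we fall short of a complete result. We prove that a surjective proper projection of a free variety has a polynomial inverse, but only when the coefficients are algebraic and properness is uniform in the matrix size.

Section \ref{sec:maps} fixes definitions and collects standard facts. The section theorem is proved in Section \ref{sec:main}. Section \ref{sec:analogs} contains free counterparts of several classical theorems, including the result on varieties. Section \ref{sec:examples} gives examples.

\section{Free Rational Maps}
\label{sec:maps}

This section reviews the facts about the free skew field that will be used. References are \cite{Am,Co,CR,KVV12}.

\subsection{Pencils and Principal Sets}

Let $M(\C)^g$ be the sequence of the spaces $M_n(\C)^g$ of $g$-tuples of $n\times n$ matrices. As in \cite{HKM}, a {\bf free map} $f$ on a subset of $M(\C)^g$ sends tuples of $n\times n$ matrices to tuples of $n\times n$ matrices and satisfies $f(X)\Gamma=\Gamma f(X')$ whenever $X\Gamma=\Gamma X'$. It is {\bf analytic} if it is analytic for each $n$.

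Let $\U$ be the {\bf free skew field} over $\C$ on $x=(x_1,\dots,x_g)$. A {\bf pencil} of size $e$ is an expression
\[
 L=L_0+L_1x_1+\dots+L_gx_g,\qquad L_i\in M_e(\C).
\]
If $X$ is a $g$-tuple of square matrices over a $\C$-algebra, then $L(X)=L_0\otimes I+\sum_{i\geq1}L_i\otimes X_i$. For a subspace $S\subset\C^e$ put $L[S]=L_0S+\dots+L_gS$. The following conditions are equivalent (see \cite{Am}, \cite[Corollary 6.3.6]{Co} and \cite{GGOW}), and $L$ is called {\bf full} when they hold:
\ben
\item $L$ is invertible over $\U$;
\item $L(X)$ is invertible for some $X\in M(\C)^g$;
\item $\dim L[S]\geq\dim S$ for every subspace $S\subset\C^e$.
\een
A {\bf principal set} is a set of the form
\[
 \Omega_L=\{X\in M(\C)^g: L(X)\text{ is invertible}\},\qquad L\text{ full}.
\]
Principal sets are closed under direct sums and similarity, and $\Omega_L\cap\Omega_{L'}=\Omega_{L\oplus L'}$. They play the role of nonempty Zariski open sets, and the word \emph{generic} always refers to them.

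\subsection{Rational Functions}

For a full pencil $L$, let $\cR_L\subset\U$ be the algebra generated by $x$ and the entries of $L^{-1}$. Evaluation at a point of $\Omega_L$ is a well defined homomorphism on $\cR_L$, and an element which vanishes on all of $\Omega_L$ is zero. A {\bf rational function on} a principal set $\Omega$ is an element of $\cR_L$ for some $L$ with $\Omega_L=\Omega$. A {\bf rational map} is a finite tuple of these. It is an analytic free map.

The usual formulas for sums and products of linear representations are block triangular. Hence every matrix $B$ of rational functions on $\Omega$ can be written as
\begin{equation}\label{eq:linrep}
 B=u^*L^{-1}v,\qquad \Omega_L=\Omega,
\end{equation}
with complex matrices $u,v$. More generally, if a skew field is generated over $\C$ by a finite tuple $a$, then any finitely many of its elements can be written as $u_j^*M(a)^{-1}v_j$, with complex vectors $u_j,v_j$ and one pencil $M$ for which $M(a)$ is invertible \cite[Section 4.2]{Co}. In particular, any finitely many elements of $\U$ are rational on a common principal set.

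\begin{lemma}\label{lem:invert}
Let $B$ be a square matrix of rational functions on a principal set $\Omega$. Then $B$ is invertible over $\U$ if and only if $B(X)$ is invertible for some $X\in\Omega$. In that case the set of all such $X$ is principal, and the entries of $B^{-1}$ are rational on it.
\end{lemma}

\begin{proof}
Write $B$ as in \eqref{eq:linrep} and let $L'=\left(\begin{smallmatrix}L&v\\u^*&0\end{smallmatrix}\right)$. By Schur complements, $L'$ is invertible, over $\U$ or at a point of $\Omega$, exactly when $B$ is. The lower right block of its inverse is then $-B^{-1}$. The set in question is $\Omega_{L\oplus L'}$.
\end{proof}

Let $r=(r_1,\dots,r_h)$ be a rational map on $\Omega$, and write $\C(r)$ for the skew subfield of $\U$ that it generates over $\C$. The variables on $M(\C)^h$ are denoted by $y$. A principal set $\cW=\Omega_M\subset M(\C)^h$ {\bf meets the range} of $r$ if $r^{-1}(\cW)$ is nonempty. By Lemma \ref{lem:invert}, this says that $M(r)$ is invertible over $\U$, and then $r^{-1}(\cW)$ is principal. Sets which meet the range are therefore closed under finite intersections. For each of them, $\phi\mapsto\phi\circ r$ is a homomorphism from the rational functions on $\cW$ into $\C(r)$. Every finite subset of $\C(r)$ lies in the image of one such homomorphism.

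\subsection{Fibers and Intertwiners}

Let $f$ be a free map on a principal set $\Omega$, let $X,X'\in\Omega$, and let $\Gamma$ be a rectangular matrix of the appropriate size. Conjugating $X\oplus X'$ by $\left(\begin{smallmatrix}I&\Gamma\\0&I\end{smallmatrix}\right)$ gives a point $Z_\Gamma\in\Omega$ with
\begin{equation}\label{eq:2x2}
 Z_\Gamma=\begin{pmatrix}X&X\Gamma-\Gamma X'\\0&X'\end{pmatrix},\qquad
 f(Z_\Gamma)=\begin{pmatrix}f(X)&f(X)\Gamma-\Gamma f(X')\\0&f(X')\end{pmatrix}.
\end{equation}
This is the formula on which \cite{HKM} is based. We say that $s$ is {\bf constant on the fibers} of $r$ in $\Omega$ if $X,X'\in\Omega$ and $r(X)=r(X')$ imply $s(X)=s(X')$.

\begin{lemma}\label{lem:intertwine}
Let $r$ and $s$ be free maps on a principal set $\Omega$, with $s$ constant on the fibers of $r$. If $X,X'\in\Omega$ and $r(X)\Gamma=\Gamma r(X')$, then $s(X)\Gamma=\Gamma s(X')$.
\end{lemma}

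\begin{proof}
By \eqref{eq:2x2}, $r(Z_\Gamma)=r(Z_0)$. Hence $s(Z_\Gamma)=s(Z_0)$, and \eqref{eq:2x2} applies again.
\end{proof}

\section{A Free Rational Map has a Section up to Dilation}
\label{sec:main}

From now on $\iota$ denotes the inclusion $e_1\otimes I_n$ of $\C^n$ as the first summand of $\C^d\otimes\C^n$. A $g$-tuple $\alpha$ of $d\times d$ matrices of rational functions sends $n\times n$ matrices to $dn\times dn$ matrices. The principal result of the article is the following.

\begin{theorem}\label{thm:section}
Let $r=(r_1,\dots,r_h)$ be a rational map on a principal set $\Omega_0\subset M(\C)^g$. There are a principal set $\cW\subset M(\C)^h$ meeting the range of $r$, and a rational map $\rho$ on $\cW$ with $\rho\circ r=0$, which have the following property.

For every principal set $\Omega\subset\Omega_0$ there exist a principal set $\cV\subset\cW$ meeting the range of $r$, an integer $d$, and a $g$-tuple $\alpha$ of $d\times d$ matrices of rational functions on $\cV$ such that
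\ben
\item $\alpha(Y)\in\Omega$ for all $Y\in\cV$; and
\item if $Y\in\cV$ and $\rho(Y)=0$, then
\[
 r(\alpha(Y))\,\iota=\iota\,Y.
\]
\een
\end{theorem}

\begin{corollary}\label{cor:factor}
In the setting of Theorem {\rm\ref{thm:section}}, let $s$ be a free map on $\Omega$ which is constant on the fibers of $r$ in $\Omega$. Then
\begin{equation}\label{eq:sigma}
 \sigma(Y)=\iota^*s(\alpha(Y))\,\iota
\end{equation}
is a free map on $\cV$, and $s=\sigma\circ r$ on the principal set $\Omega\cap r^{-1}(\cV)$. If $s$ is analytic, then so is $\sigma$. If $s$ is rational, then so is $\sigma$.
\end{corollary}

\begin{proof}
If $\Gamma$ intertwines $Y$ and $Y'$, then $I_d\otimes\Gamma$ intertwines $\alpha(Y)$ and $\alpha(Y')$, and hence their images under $s$. Taking upper left blocks shows that $\sigma$ is free.

Let $X\in\Omega\cap r^{-1}(\cV)$ and $Y=r(X)$. Then $\rho(Y)=0$, so $r(\alpha(Y))\iota=\iota r(X)$. Lemma \ref{lem:intertwine} gives $s(\alpha(Y))\iota=\iota s(X)$. Thus $\sigma(Y)=s(X)$.

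The assertion about analyticity is clear. If $s$ is rational, its components have the form $u^*P^{-1}v$ with $\Omega_P=\Omega$. The matrix $P(\alpha)$ is invertible at every point of $\cV$. By Lemma \ref{lem:invert} its inverse is rational on $\cV$, and hence so is $\sigma$.
\end{proof}

The work in Theorem \ref{thm:section} lies in the next proposition, which is the analog of Hall's completion of a finite graph. Put $x_0=1$. Let $K$ be a skew subfield of $\U$ containing $\C$, and let $w_1,\dots,w_\ell\in\U$ be right linearly independent over $K$. Suppose that $1\le c\leq\ell$ and that there are $\ell\times c$ matrices $C_0,\dots,C_g$ over $K$ with
\begin{equation}\label{eq:partial}
 x_iw_b=\sum_{a=1}^{\ell}w_a\,(C_i)_{ab},\qquad 0\leq i\leq g,\quad 1\leq b\leq c.
\end{equation}
Thus $C_0=\left(\begin{smallmatrix}I_c\\0\end{smallmatrix}\right)$.

\begin{proposition}\label{prop:complete}
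For every full pencil $P$ there are $d\geq\ell$ and $A\in M_d(K)^g$ such that $P(A)$ is invertible over $K$ and, for $1\leq i\leq g$, the first $c$ columns of $A_i$ are $\left(\begin{smallmatrix}C_i\\0\end{smallmatrix}\right)$.
\end{proposition}

Call a full pencil $P$ of size $e$ {\bf irreducible} if $\dim P[S]>\dim S$ for every subspace $0\neq S\neq\C^e$. If a full pencil is not irreducible, then multiplying it on both sides by invertible complex matrices makes it block upper triangular with smaller full diagonal blocks. Repeating this makes all diagonal blocks irreducible.

The following lemma is Schur's lemma for stable representations of the Kronecker quiver \cite{Ki}. We include a proof.

\begin{lemma}\label{lem:schur}
Let $P$ be irreducible of size $e$. For a subspace $Z\subset\C^e\otimes\C^n$ put $Z'=\sum_{i=0}^g(P_i\otimes I)Z$. Then $\dim Z'\geq\dim Z$. If equality holds, then $Z=Z'=\C^e\otimes W$ for some subspace $W\subset\C^n$.
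\end{lemma}

\begin{proof}
We use induction on $n$. The case $n=1$ is the definition. Let $\pi:\C^e\otimes\C^n\to\C^e$ be the last coordinate and let $Z_1=Z\cap\ker\pi$. Since $Z'\cap\ker\pi\supseteq Z_1'$ and $\pi Z'=P[\pi Z]$,
\[
 \dim Z'\geq\dim Z_1'+\dim P[\pi Z]\geq\dim Z.
\]
Suppose equality holds. Then $Z'\cap\ker\pi=Z_1=\C^e\otimes W_1$ for some $W_1\subset\C^{n-1}$, and $\pi Z=\pi Z'$ is $0$ or $\C^e$. In the first case we are done.

In the second case, let $(f_k)$ be a basis of a complement of $W_1$ in $\C^{n-1}$. There are $e\times e$ matrices $\phi_k,\psi_k$ such that, modulo $Z_1$, the spaces $Z$ and $Z'$ consist of the vectors
\[
 v\otimes e_n+\sum_k\phi_kv\otimes f_k\qquad\text{and}\qquad v\otimes e_n+\sum_k\psi_kv\otimes f_k
\]
respectively. It follows that $P_i\phi_k=\psi_kP_i$ for all $i$ and $k$. Let $\lambda$ be an eigenvalue of $\phi_k$, and put $\phi=\phi_k-\lambda$ and $\psi=\psi_k-\lambda$. From $P[\ker\phi]\subset\ker\psi$ we get $\rank\psi\leq\rank\phi<e$. Also $P[\ran\phi]=\ran\psi$. Irreducibility forces $\phi=0$, and then $\psi=0$. So $\phi_k=\psi_k$ is a scalar for each $k$, which proves the lemma.
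\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop:complete}}]
For a pencil $F$ of size $e$ put
\[
 \widehat F=\sum_{i=0}^gF_i\otimes C_i,
\]
an $e\ell\times ec$ matrix over $K$. Given $\xi=(\xi_{\beta b})\in K^{ec}$, define $\zeta\in\U^e$ by $\zeta_\beta=\sum_bw_b\xi_{\beta b}$. By \eqref{eq:partial},
\begin{equation}\label{eq:coords}
 (F\zeta)_\beta=\sum_a w_a(\widehat F\xi)_{\beta a}.
\end{equation}
If $F$ is full and $\widehat F\xi=0$, then $\zeta=0$ and hence $\xi=0$. So for full $F$ the matrix $\widehat F$ has an invertible $ec\times ec$ submatrix $\widehat F_\circ$.

Bring the full pencil $P\oplus1$ to block upper triangular form with irreducible diagonal blocks. By Lemma \ref{lem:invert} there is a point $X\in M_n(\C)^g$ such that all entries of the $C_i$ are defined at $X$, and $\widehat F_\circ(X)$ is invertible for each diagonal block $F$. Fix an integer $N>\ell$ with $N\geq ecn$ for the size $e$ of each diagonal block. Add zero rows to the $C_i$, and correspondingly to the $\widehat F$, so that each $C_i$ has $N$ rows.

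Introduce new free variables $t_{iab}$ for $0\leq i\leq g$, $1\leq a\leq N$ and $c<b\leq N$, and let $T_i=(t_{iab})_{a,b}$. To a pencil $F$ of size $e$ associate
\[
 Q_F(t)=\sum_{i=0}^gF_i\otimes\big(\,C_i(X)\ \ \ T_i\otimes I_n\,\big).
\]
This is a pencil in $t$ of size $eNn$ with complex coefficients.

\smallskip
\emph{Claim: $Q_F$ is full for each diagonal block $F$.}

Write vectors as $\xi=(\xi_1,\dots,\xi_N)$ with $\xi_b\in\C^e\otimes\C^n$. The constant coefficient of $Q_F$ sends $\xi$ to $\widehat F(X)(\xi_1,\dots,\xi_c)$. The coefficient of $t_{iab}$ places $(F_i\otimes I)\xi_b$ in position $a$ and zero elsewhere.

Let $S$ be a subspace, let $S_0$ be its projection onto the first $c$ positions, and let $Z\subset\C^e\otimes\C^n$ be the span of all $\xi_b$ with $\xi\in S$ and $b>c$. In the notation of Lemma \ref{lem:schur},
\begin{equation}\label{eq:count}
 \dim S\leq\dim S_0+(N-c)\dim Z,\qquad Q_F[S]=(Z')^N+\widehat F(X)S_0.
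\end{equation}
If $\dim Z'>\dim Z$, then
\[
 \dim Q_F[S]\geq N\dim Z+N\geq N\dim Z+ecn\geq\dim S.
\]
Otherwise $Z=Z'=\C^e\otimes W$. In this case $(Z')^N$ consists of the vectors whose $eN$ components in $\C^n$ all lie in $W$. Its preimage under $\widehat F(X)$ is contained in $\widehat F_\circ(X)^{-1}(W^{ec})$, which has dimension $ec\dim W=c\dim Z$. So the image of $\widehat F(X)S_0$ modulo $(Z')^N$ has dimension at least $\dim S_0-c\dim Z$. By \eqref{eq:count},
\[
 \dim Q_F[S]\geq N\dim Z+\dim S_0-c\dim Z\geq\dim S.
\]
This proves the claim.
\smallskip

Up to constant invertible factors, $Q_{P\oplus1}$ is block triangular with diagonal blocks $Q_F$. Hence it is full, and so it is invertible at some tuple $\tau$ of complex $m\times m$ matrices. Define $Nm\times Nm$ matrices over $K$ by
\[
 B_i=\big(\,C_i\otimes I_m\ \ \ T_i(\tau)\,\big),\qquad0\leq i\leq g.
\]
The value at $X$ of $\big(\sum_iP_i\otimes B_i\big)\oplus B_0$ is $Q_{P\oplus1}(\tau)$, up to a permutation of rows and columns. By Lemma \ref{lem:invert}, both $\sum_iP_i\otimes B_i$ and $B_0$ are invertible over $\U$, and therefore over $K$.

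Put $A_i=B_iB_0^{-1}$ and $d=Nm$. Then $P(A)=\big(\sum_iP_i\otimes B_i\big)(I\otimes B_0^{-1})$ is invertible. The matrix $B_0$ fixes $e_b\otimes e_1$ for $b\leq c$, so
\[
 A_i(e_b\otimes e_1)=\sum_a(e_a\otimes e_1)(C_i)_{ab},\qquad b\leq c.
\]
Listing the basis vectors $e_1\otimes e_1,\dots,e_N\otimes e_1$ first gives the required form.
\end{proof}

It remains to choose the $w_b$ so that the entire computation of $r$ takes place in their span.

\begin{proof}[Proof of Theorem {\rm\ref{thm:section}}]
Let $K=\C(r)$. Write $r_j=u_j^*L^{-1}v_j$, where $L$ has size $e$ and $\Omega_L=\Omega_0$, and put $\zeta_j=L^{-1}v_j\in\U^e$. Let $V_0\subset\U$ be the right $K$-span of $1$ and the entries of the $\zeta_j$, and let $V_1=\sum_{i=0}^gx_iV_0$. Choose a right $K$-basis $w_1=1,w_2,\dots,w_\ell$ of $V_1$ whose first $c$ elements are a basis of $V_0$. This determines matrices $C_i$ as in \eqref{eq:partial}.

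Let $z_j\in K^{ec}$ be the coordinate vector of $\zeta_j$. In view of \eqref{eq:coords}, and because $r_j\in K$, the identities $L\zeta_j=v_j$ and $u_j^*\zeta_j=r_j$ read
\begin{equation}\label{eq:local}
 \Big(\sum_{i=0}^gL_i\otimes C_i\Big)z_j=v_j\otimes e_1,\qquad(u_j^*\otimes I_c)z_j=e_1r_j.
\end{equation}
Choose a principal set $\cW$ meeting the range of $r$, and matrices $\gamma_i,\mu_j$ of rational functions on $\cW$, such that $\gamma_0=C_0$, $\gamma_i\circ r=C_i$ and $\mu_j\circ r=z_j$. Let $\rho$ be the tuple of all entries of
\[
 \Big(\sum_{i=0}^gL_i\otimes\gamma_i\Big)\mu_j-v_j\otimes e_1
 \qquad\text{and}\qquad(u_j^*\otimes I_c)\mu_j-e_1y_j,\qquad1\leq j\leq h.
\]
Then $\rho\circ r=0$ by \eqref{eq:local}.

Now let $\Omega=\Omega_P\subset\Omega_0$, and let $A\in M_d(K)^g$ be given by Proposition \ref{prop:complete}. There are a principal set $\cW'\subset\cW$ meeting the range, and $d\times d$ matrices $\alpha_i$ of rational functions on $\cW'$, with $\alpha_i\circ r=A_i$. We may take the first $c$ columns of $\alpha_i$ to be $\left(\begin{smallmatrix}\gamma_i\\0\end{smallmatrix}\right)$. Put
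\[
 \cV=\{Y\in\cW':\alpha(Y)\in\Omega\}.
\]
Since $P(\alpha)\circ r=P(A)$ is invertible, Lemma \ref{lem:invert} shows first that $r^{-1}(\cV)$ is nonempty and then that $\cV$ is principal. Item (1) holds by definition.

For item (2), regard $\mu_j$ as $e$ columns of length $c$, and extend each of these by zeros to length $d$. Call the result $\tilde\mu_j$. If $Y\in\cV$ and $\rho(Y)=0$, then the form of the first $c$ columns of the $\alpha_i$ gives
\[
 L(\alpha(Y))\,\tilde\mu_j(Y)=v_j\otimes\iota,\qquad(u_j^*\otimes I)\,\tilde\mu_j(Y)=\iota Y_j.
\]
As $\alpha(Y)\in\Omega_0$, the matrix $L(\alpha(Y))$ is invertible. Therefore
\[
 r_j(\alpha(Y))\,\iota=(u_j^*\otimes I)L(\alpha(Y))^{-1}(v_j\otimes\iota)=\iota Y_j.\qedhere
\]
\end{proof}

\subsection{The Hypotheses are Needed}

The rational case of Corollary \ref{cor:factor} fails if $\Omega$ is replaced by a bounded non-commutative domain. The map $r(x)=x+x^2$ is one-to-one on $\{X:\|X\|<\frac12\}$, because
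\[
 r(X)-r(X')=H+XH+HX',\qquad H=X-X'.
\]
Yet $x\notin\C(r)$. It also fails if one only asks for a Zariski open set in each matrix size separately (Section \ref{sec:sylvester}). Finally, one cannot avoid shrinking $\Omega$ in the conclusion, even for polynomial maps (Section \ref{sec:poles}), and one cannot take $d=1$ (Section \ref{sec:similar}).

\section{Free Counterparts of Classical Theorems}
\label{sec:analogs}

Theorem \ref{thm:section} supplies free versions of the theorem on functional dependence and of elimination theory. We treat these first and then turn to Zariski's main theorem.

\subsection{Functional Dependence}

Free polynomials or rational functions whose values are linearly dependent at every point are linearly dependent \cite{CHSY,BK}. The equivalence of (1) and (2) below is a nonlinear version of this local-global principle.

\begin{theorem}\label{thm:dependence}
For $r_1,\dots,r_h,s\in\U$ the following are equivalent. In {\rm(2)--(4)}, $\Omega$ is a principal set on which $r$ and $s$ are rational.
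\ben
\item $s\in\C(r)$.
\item For some $\Omega$ and every $X\in\Omega$, the matrix $s(X)$ lies in the unital algebra generated by $r_1(X),\dots,r_h(X)$.
\item For some $\Omega$, every $X\in\Omega$ and every $H$, if $r'(X)[H]=0$ then $s'(X)[H]=0$.
\item For some $\Omega$, the function $s$ is constant on the fibers of $r$ in $\Omega$.
\een
\end{theorem}

\begin{proof}
If (1) holds, then $s=u^*M(r)^{-1}v$, and $M(r(X))$ is invertible on a principal set. The inverse of a complex matrix is a polynomial in that matrix. So the blocks of $M(r(X))^{-1}$ lie in the algebra generated by $r(X)$, which gives (2).

Assume (2), and suppose $r'(X)[H]=0$. The point $Z=\left(\begin{smallmatrix}X&H\\0&X\end{smallmatrix}\right)$ lies in $\Omega$. For an analytic free map $f$, the upper right block of $f(Z)$ is $f'(X)[H]$ \cite[Proposition 2.5]{HKM}. Thus $r(Z)$ is block diagonal. By (2) so is $s(Z)$, and hence $s'(X)[H]=0$.

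Assume (3), and suppose $r(X)=r(X')$. By \eqref{eq:2x2}, $r(Z_{tI})$ does not depend on $t\in\C$, while the upper right block of $s(Z_{tI})$ is $t(s(X)-s(X'))$. Differentiating in $t$ gives $s(X)=s(X')$.

Finally, if (4) holds, then $s=\sigma\circ r$ with $\sigma$ rational by Corollary \ref{cor:factor}. This is (1).
\end{proof}

Taking $s=x$ identifies the inverse that \cite[Theorem 3.1]{HKM} provides, with no restriction on the number of components.

\begin{corollary}\label{cor:proper}
Let $r$ be a rational map on a principal set $\Omega_0$. Exactly one of the following holds.
\ben
\item There is a rational map $\sigma$ with $\sigma(r(X))=X$ on a principal set.
\item Every principal set $\Omega\subset\Omega_0$ contains an affine complex line on which $r$ is constant.
\een
In particular, {\rm(1)} holds if $r$ maps $\Omega_0$ properly into a non-commutative domain.
\end{corollary}

\begin{proof}
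If $r$ is one-to-one on some principal set, then Corollary \ref{cor:factor} gives (1), and (2) fails. Otherwise (1) fails, and each $\Omega$ contains points $X\neq X'$ with $r(X)=r(X')$. Then $r$ is constant on the line $\{Z_{tI}:t\in\C\}$. A proper map has compact fibers, which excludes (2).
\end{proof}

\subsection{Elimination}

Classically, the range of a rational map agrees generically with the zero set of finitely many polynomials. The literal free version is false (Section \ref{sec:similar}), and Hilbert's basis theorem is not available in the free algebra. Both statements have generic substitutes. Say that $X$ {\bf extends} $Y$ {\bf through} $r$ if $r(X)\Gamma=\Gamma Y$ for some injective $\Gamma$.

\begin{theorem}\label{thm:eliminate}
Let $r$, $\cW$ and $\rho$ be as in Theorem {\rm\ref{thm:section}}.
\ben
\item For each principal set $\Omega\subset r^{-1}(\cW)$ there are a principal set $\cV\subset\cW$ meeting the range of $r$ and an integer $d$ with the following property. A tuple $Y\in\cV$ of size $n$ satisfies $\rho(Y)=0$ if and only if some $X\in\Omega$ extends $Y$ through $r$. In that case $X$ can be taken of size $dn$.
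\item Let $\phi$ be rational on a principal set $\cW_1$ meeting the range of $r$, and suppose $\phi\circ r=0$. Then there is a principal set, contained in $\cW\cap\cW_1$ and meeting the range, on which $\rho(Y)=0$ implies $\phi(Y)=0$.
\een
\end{theorem}

\begin{proof}
Take $\cV$, $d$ and $\alpha$ from Theorem \ref{thm:section}. If $\rho(Y)=0$, then $\alpha(Y)$ extends $Y$ through $r$. Conversely, suppose $r(X)\Gamma=\Gamma Y$ with $X\in\Omega$ and $\Gamma$ injective. Then $\Gamma\rho(Y)=\rho(r(X))\Gamma=0$. This proves (1).

For (2), apply (1) with $\Omega=r^{-1}(\cW\cap\cW_1)$. If $Y\in\cV\cap\cW_1$ and $\rho(Y)=0$, then $r(X)\Gamma=\Gamma Y$ for some $X\in\Omega$ and injective $\Gamma$. Hence $\Gamma\phi(Y)=\phi(r(X))\Gamma=0$.
\end{proof}

\subsection{Proper Projections of Free Varieties}

By Zariski's main theorem, a bijective morphism from a complex variety onto $\C^g$ is an isomorphism. Corollary \ref{cor:factor} is a generic free counterpart for varieties that have a rational parametrization. The next theorem needs no parametrization. Its proof is independent of Section \ref{sec:main}. It combines \eqref{eq:2x2} with Eisenstein's bound on denominators and the classical fact that a nonzero algebraic integer has norm at least one, as in the theory of power series with integer coefficients \cite{Po}. For a tuple $X$, put $\|X\|=\max_i\|X_i\|$.

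\begin{theorem}\label{thm:zariski}
Let $p$ be a finite tuple of free polynomials in $x_1,\dots,x_g,y_1,\dots,y_k$ whose coefficients are algebraic numbers, and let $\cZ$ be the set of matrix solutions of $p(X,Y)=0$. Suppose that for every $X\in M(\C)^g$ there is a $Y$ with $(X,Y)\in\cZ$, and that for every $R>0$,
\[
 m(R):=\sup\{\|Y\|:(X,Y)\in\cZ,\ \|X\|\leq R\}<\infty,
\]
the supremum being over all matrix sizes. Then $\cZ$ is the graph of a free polynomial map.
\end{theorem}

\begin{corollary}\label{cor:operators}
Let $p$ be as above. Suppose that for every $g$-tuple $X$ of bounded operators on $\ell^2$ there is exactly one $k$-tuple $Y$ of bounded operators with $p(X,Y)=0$. Then there is a free polynomial map $q$ such that $Y=q(X)$ for all $X$.
\end{corollary}

\begin{proof}
Let $(X^{(j)})$ be a bounded sequence of matrix tuples, and let $Y$ be the solution for $X=\bigoplus_jX^{(j)}$. By uniqueness, $Y$ commutes with every unitary that commutes with $X$. So $Y=\bigoplus_jY^{(j)}$, where $(X^{(j)},Y^{(j)})\in\cZ$ and $\|Y^{(j)}\|\leq\|Y\|$. Matrix solutions are unique, as one sees by taking infinite direct sums. Since the sequence was arbitrary, the hypotheses of Theorem \ref{thm:zariski} hold. The resulting identity $p(x,q(x))=0$ is valid for operators as well.
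\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:zariski}}]
Let $(X,Y)$ and $(X',Y')$ lie in $\cZ$, and suppose $X\Gamma=\Gamma X'$. Conjugating their direct sum as in \eqref{eq:2x2}, with $t\Gamma$ in place of $\Gamma$, gives solutions over $X\oplus X'$ whose $y$-part has upper right block $t(Y\Gamma-\Gamma Y')$. These solutions are bounded, so $Y\Gamma=\Gamma Y'$. Thus $\cZ$ is the graph of a free map $f$.

The point $f(0)\in\C^k$ is the only solution of a system with algebraic coefficients, so it is algebraic. After a translation we may assume $f(0)=0$. Let $\Lambda y$ be the part of $p$ consisting of the monomials $y_1,\dots,y_k$. If $\Lambda v=0$, then $(0,v\otimes E_{12})$ is a $2\times2$ solution, and so $v=0$. Hence $\Lambda$ has a left inverse $\Lambda^-$ with algebraic entries.

Put $\Phi=y-\Lambda^-p$. Its coefficients lie in a number field $\mathbb K\subset\C$, of degree $\kappa$ say. If a monomial of $\Phi$ has $a$ letters $x$ and $b$ letters $y$, then
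\begin{equation}\label{eq:ab}
 2a+b\geq2.
\end{equation}
Consequently $y=\Phi(x,y)$ has a unique formal power series solution $q=\sum_wq_ww$ without constant term. Each $q_w\in\mathbb K^k$ is computed from the coefficients of shorter words.

We first bound $q_w$ from above. Let $X$ be strictly upper triangular. Since $f$ is free and $f(0)=0$, the tuple $f(X)$ is also strictly upper triangular. The equation $Y=\Phi(X,Y)$ has only one strictly upper triangular solution, because it determines each superdiagonal of $Y$ from the preceding ones. Hence $f(X)=q(X)$. For a word $w=x_{i_1}\cdots x_{i_N}$ take
\[
 X_i=R\sum_{j:\,i_j=i}E_{j,j+1}\in M_{N+1}(\C).
\]
Then $\|X\|\leq R$, and the $(1,N+1)$ entry of $q(X)$ is $R^Nq_w$. So each component $\theta$ of $q_w$ satisfies
\begin{equation}\label{eq:upper}
 |\theta|\leq m(R)R^{-N}.
\end{equation}

Next we bound $\theta$ from below. Let $\delta$ be a positive integer such that $\delta\Phi$ has algebraic integer coefficients. By induction on $N$, the number $\delta^{2N-1}\theta$ is an algebraic integer. Indeed, a monomial with $a$ letters $x$ and $b$ letters $y$ contributes a denominator dividing $\delta^{1+2(N-a)-b}$, and this exponent is at most $2N-1$ by \eqref{eq:ab}.

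Let $c_0$ bound the sum of the absolute values of the coefficients of every Galois conjugate of $\Phi$. Let $\eta(t)=\sum_{N\geq1}\eta_Nt^N$ solve the scalar equation
\[
 \eta=c_0\sum t^a\eta^b,
\]
where the sum is over the pairs $(a,b)$ satisfying \eqref{eq:ab} and $a+b\leq\deg\Phi$. By induction, every conjugate of $\theta$ has absolute value at most $\eta_N$. The series $\eta$ converges near $0$ by the implicit function theorem, so $\eta_N\leq B^N$ for some constant $B$. If $\theta\neq0$, then the norm of $\delta^{2N}\theta$ from $\mathbb K$ to $\Q$ is a nonzero integer, and therefore
\begin{equation}\label{eq:lower}
 |\theta|\geq\big(\delta^{2\kappa}B^{\kappa-1}\big)^{-N}.
\end{equation}

Fix $R>\delta^{2\kappa}B^{\kappa-1}$. For large $N$ the bounds \eqref{eq:upper} and \eqref{eq:lower} are incompatible, so $q$ is a polynomial. The polynomials $p(x,q(x))$ vanish on all strictly upper triangular tuples and hence are zero. By uniqueness of solutions, $f=q$.
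\end{proof}

\begin{remark}\rm
We do not know whether Theorem \ref{thm:zariski} holds for arbitrary complex coefficients. Nor do we know whether it holds when $m(R)$ is allowed to depend on the matrix size. For a system $f(y)=x$ with $k=g$ both extensions follow from \cite{HKM} and Augat's theorem \cite{Au}.
\end{remark}

\section{Examples}
\label{sec:examples}

For $r(x)=x^2$ the construction of Section \ref{sec:main}, with $w_1=1$ and $w_2=x$, produces the companion matrix in \eqref{eq:companion}. Formula \eqref{eq:sigma} then recovers the even part of $s$ as a function of $x^2$. The three examples below have two variables.

\subsection{A Map Birational in Each Size with no Free Rational Inverse}
\label{sec:sylvester}

Let $r=(x_1,\ x_1x_2+x_2x_1)$. In each size $n$, the tuple $X$ is recovered from $r(X)$ by solving a Sylvester equation, provided that no two eigenvalues of $X_1$, equal or not, sum to zero. So $r$ is birational on each $M_n(\C)^2$.

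On the other hand, every principal set contains a point $Z=X\oplus(-X)$, and $r'(Z)$ kills $H=\left(0,\left(\begin{smallmatrix}0&I\\0&0\end{smallmatrix}\right)\right)$. By Theorem \ref{thm:dependence}, $x_2\notin\C(r)$. The equation can nevertheless be solved by a formula after dilation. With
\[
 \alpha_1(y)=\begin{pmatrix}y_1&y_2\\0&-y_1\end{pmatrix},\qquad
 \alpha_2(y)=\begin{pmatrix}0&0\\1&0\end{pmatrix},
\]
one has $r(\alpha(Y))\iota=\iota Y$ for all $Y$.

\subsection{An Injective Polynomial Map whose Inverse has Poles}
\label{sec:poles}

Let
\[
 r=(x_1,\ x_1x_2,\ x_2x_1,\ x_2-x_2x_1x_2).
\]
If $r(X)=r(X')$, then $X_1=X_1'$ and $X_2X_1X_2=X_2X_1X_2'=X_2'X_1X_2'$. Hence $X_2=X_2'$, and $r$ is one-to-one on all of $M(\C)^2$. But $r(\epsilon,\epsilon^{-1})=(\epsilon,1,1,0)$ stays bounded as $\epsilon\to0$, so $r$ has no polynomial left inverse. Thus the conclusion of Augat's theorem fails for $h>g$. The rational left inverse promised by Corollary \ref{cor:proper} can be taken to be $(y_1,\ y_1^{-1}y_2)$.

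\subsection{A Range not Given by Equations}
\label{sec:similar}

The range of $r=(x_1,\ x_2x_1x_2^{-1})$ consists of the pairs of similar matrices. Suppose that it agreed, on some principal set $\cV$, with the zero set of a rational map $\rho$. Choose $(Y_1,Y_2)\in\cV$ such that $(Y_2,Y_1)\in\cV$ and the traces of $Y_1$ and $Y_2$ differ. The direct sum $(Y_1\oplus Y_2,\ Y_2\oplus Y_1)$ lies in $\cV$ and in the range. So $\rho$ vanishes on it, and hence on $(Y_1,Y_2)$, which is not in the range. This is a contradiction.

Theorem \ref{thm:section} therefore cannot hold with $d=1$. For $\Omega=\Omega_0=\{X:X_2\text{ is invertible}\}$ it holds with $d=2$, with no equations at all, and with
\[
 \alpha_1(y)=\begin{pmatrix}y_1&0\\0&y_2\end{pmatrix},\qquad
 \alpha_2(y)=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]

\end{document}
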